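# Self-similar processes with stationary increments have absolutely continuous marginals

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1983 O'Brien and Vervaat asked whether the marginal law of a self-similar process with stationary increments and index $H\ne1$ must be absolutely continuous away from $0$. We prove that it must, with no assumption on moments, paths or dependence. For $H=1$ we show that linear paths are the only obstruction. It follows that limit laws of partial sums of stationary sequences, under regularly varying normalization of positive index $H\neq1$, are absolutely continuous away from $0$. We also use cyclic flows to construct marginals with bounded support and marginals with gaps in their support.

## 1. Introduction

Let $H>0$. A real process $(X(t))_{t\in\mathbb R}$ is *$H$-sssi* if, for all $c>0$ and $s\in\mathbb R$,
$$
(X(ct))_t\overset d=(c^HX(t))_t,\qquad (X(s+t)-X(s))_t\overset d=(X(t))_t .
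$$
A process on $[0,\infty)$ with these properties extends in law to $\mathbb R$, so the choice of time set is immaterial. For $H=1$, the processes $X(t)=tX(1)$ show that $X(1)$ can have any law. O'Brien and Vervaat [OV1] raised the following question, which we state as it is recorded in [SZ, §4].

> If $H\ne1$, must the law of $X(1)$ be absolutely continuous on $\mathbb R\setminus\{0\}$?

### Previous results

The best general results I know are those of [OV1]. For $H\ne1$, the variable $X(1)$ has no atom except possibly at $0$, and the concentration function of $\log X(1)^+$ has a bound depending only on $H$. For $H=1$, atoms are excluded outside trivial cases.

Densities are classical for Gaussian and stable processes. Davydov [D] obtained them for locally constant self-similar processes. Shen and Zhang [SZ] list the question as open, and show that its analogue fails for their $p$-adic discrete-time processes.

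They also list a second open question, from [OV1] and [V]: must $X(1)$ have unbounded support when $0<H<1$?

### New results

Let $L$ be the event that $X(t)=tX(1)$ for all rational $t$.

**Theorem 1.** *Let $X$ be $H$-sssi with $H>0$. For every Lebesgue-null Borel set $A\subset\mathbb R$,*
$$
\mathbb P(\{X(1)\in A\}\setminus L)=0 .
$$
*If $H\ne1$, the law of $X(1)$ is $\mathbb P(L)\delta_0$ plus an absolutely continuous measure.*

**Corollary 2.** *Let $S_n$ be the partial sums of a strictly stationary real sequence. Suppose that $S_n/a(n)$ converges in law to $Y$, where $a$ is regularly varying of index $H\in(0,\infty)\setminus\{1\}$. Then the law of $Y$ is absolutely continuous on $\mathbb R\setminus\{0\}$.*

Only one-dimensional convergence is assumed. The index $1$ must be excluded even for ergodic sequences: Aaronson and Weiss [AW, Theorem 2] showed that every law on $(0,\infty)$ occurs with that index.

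**Theorem 3.**

*(a) For every $H\in(0,1)$ there is a nonzero $H$-sssi process with $X(1)$ bounded.*

*(b) For every $H\ne1$ there is an $H$-sssi process such that the support of $X(1)$ meets both $(0,1)$ and $(1,\infty)$ but does not contain $1$.*

Part (a) is elementary and answers the second question. Connectedness of the support was studied in [OV1], and I know of no earlier example as in (b).

### Method and credit

Our use of the dilation flow resembles the approach of Pipiras and Taqqu [PT] to stable processes. They treat dilation as a flow, study the process through cocycles over that flow, and realize cyclic flows by log-periodic kernels with a uniform phase.

A general process has no spectral kernel, so we run the flow on paths seen from a typical time. Its recurrence and its cocycles determine the local geometry of the graph of $X$. Theorem 3 uses the cyclic construction directly.

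For $H\le1$ we then study the image of pairs of graph points under
$$
\Phi\big((s,x),(t,y)\big)=\frac{y-x}{(t-s)^H}.
$$
This resembles Falconer's distance problem. Linearizing such a map and controlling the directions by radial projections is an idea from that subject; see Keleti and Shmerkin [KS]. The recent positive-measure results [Li, OA] concern Euclidean distances and, in the plane, sets of dimension above $1$. They are not used here, and for $H=1$ our measures have dimension exactly $1$.

Our one deep input is the radial projection theorem of Orponen, Shmerkin and Wang [OSW]. Section 5 adapts the exact-dimensionality argument of Feng and Hu [FH]. Section 6 uses the Cauchy–Schwarz argument familiar from Gowers's $U^2$ norm.

## 2. The dilation flow

We write $|E|$ for Lebesgue measure. In $\mathbb R^2$ we use the maximum norm, with closed balls $B(z,r)$.

An $H$-sssi process is continuous in probability, so we take a jointly measurable version. Its path is a random element of the space of Borel functions modulo equality a.e., with local convergence in measure. Put
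$$
X_t(u)=X(t+u)-X(t),\qquad (Tf)(u)=2^Hf(u/2).
$$
The invertible map $T$ preserves the law of $X$, and each $X_t$ has that law. Fubini's theorem gives the following principle.

**Transfer.** *A Borel property of paths holds a.s. for $X$ if and only if, a.s., it holds for $X_t$ for a.e. $t$ in a given interval.*

By continuity in probability, $L$ agrees up to a null set with the event that the path is a.e. equal to an affine function. That event is invariant under dilations and under $X\mapsto X_t$. Hence conditioning on $L$, or on its complement, preserves the $H$-sssi property.

Conditionally on $L$, the variables $2X(1)$ and $2^HX(1)$ have the same law. So if $H\neq1$, then $X(1)=0$ a.s. on $L$. It therefore suffices to prove that $X(1)$ has an absolutely continuous law when
$$
\mathbb P(L)=0.
$$
**We assume this through Section 6.**

**Lemma 4.** *Let $\varphi$ be a Borel function of paths, with $\varphi(X)$ finite a.s.*

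*(a) If $\varphi$ is bounded, then a.s. on the event $\{\varphi(T^nX)\to0\}$ we have $\varphi(T^kX)=0$ for all $k\in\mathbb Z$.*

*(b) If $\varphi(TX)-\varphi(X)$ is bounded above by a constant, then $\varphi(T^nX)=o(n)$ a.s.*

*Proof.* (a) The event, say $B$, is $T$-invariant. Thus $\mathbb E[|\varphi(T^nX)|;B]$ does not depend on $n\in\mathbb Z$. It tends to $0$ as $n\to\infty$.

(b) By Birkhoff's theorem, $(\varphi(T^nX)-\varphi(X))/n$ converges a.s. in $[-\infty,\infty)$. By stationarity it tends to $0$ in probability. ∎

Let $\mu$ be the *graph measure*, the image of Lebesgue measure under $t\mapsto(t,X(t))$. Put
$$
\Delta_{a,b}f(u)=f(u+a+b)-f(u+a)-f(u+b)+f(u).
$$

**Lemma 5.** *Almost surely, $\Delta_{a,b}X(u)\ne0$ for a.e. $(u,a,b)$, and $\mu$ gives zero mass to every line.*

*Proof.* Let $\varphi(f)=|\{(u,a,b)\in[-1,1]^3:\Delta_{a,b}f(u)\ne0\}|$. If $\varphi(T^kf)=0$ for all $k\in\mathbb Z$, then for some $u$ the measurable function $f(u+\cdot)-f(u)$ satisfies Cauchy's equation a.e. It is then a.e. linear. Since $\mathbb P(L)=0$, Lemma 4(a) and transfer show that a.s.
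$$
\varphi(T^nX_t)\not\to0\quad\text{for a.e. }t. \tag{1}
$$

Fix such a path, and suppose that
$$
Z=\{(x,y,z):X(x)-X(y)-X(z)+X(y+z-x)=0\}
$$
has positive measure. Let $(x,y,z)$ be a density point of $Z$. Choose $(u,v,w,a,b)$ uniformly in $[-r,r]^5$. With probability tending to $1$ as $r\to0$, all four points
$$
(x+u+ia+jb,\;y+v+ia,\;z+w+jb),\qquad i,j\in\{0,1\},
$$
lie in $Z$. The alternating sum of the four resulting equations is $\Delta_{a,b}X(x+u)=0$. Hence $\varphi(T^nX_x)\to0$. This holds for a.e. $(x,y,z)\in Z$, contradicting (1). So $Z$ is null, which is the first claim.

If $X$ agreed with an affine function on a bounded set $E$ of positive measure, we would have $|Z|\ge\|1_E*1_E\|_2^2>0$. Vertical lines are trivially $\mu$-null. ∎

Define
$$
m_f(\ell,\rho)=|\{u:|u|\le\ell,\ |f(u)|\le\rho\}|.
$$
Then
$$
m_{T^kf}(\ell,\rho)=2^km_f(2^{-k}\ell,2^{-kH}\rho),\qquad \mu\big(B((t,X(t)),r)\big)=m_{X_t}(r,r).
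$$
Measurable functions are approximately continuous a.e. By transfer, $X$ a.s. has approximate limit $0$ at $0$. In particular $m_X(\ell,\rho)>0$ for all $\ell,\rho>0$. Since $m_{Tf}(1,1)\le2m_f(1,1)$, Lemma 4(b) applied to $\log m_f(1,1)$ gives
$$
m_X(2^{-n},2^{-nH})=2^{-n+o(n)}\quad\text{a.s.} \tag{2}
$$

## 3. Proof of Theorem 1 for $H>1$

For $\varepsilon>0$ put
$$
M_\varepsilon(f)=\inf\big\{\rho\ge1:\ |\{|u|\le\ell:|f(u)|>\rho\}|\le\varepsilon\ell\ \text{ for all }0<\ell\le1\big\}.
$$
Since $X$ has approximate limit $0$ at $0$, we have $M_\varepsilon(X)<\infty$ a.s. Also $M_\varepsilon(Tf)\le2^HM_\varepsilon(f)$. By Lemma 4(b), $M_\varepsilon(T^nX)=2^{o(n)}$.

Fix $1<H'<H$. For all large $n$, it follows that $|X(u)|\le2^{-nH'}$ on $[-2^{-n},2^{-n}]$ outside a set of measure at most $\varepsilon2^{-n}$. As $\varepsilon$ is arbitrary, $X$ has approximate derivative $0$ at $0$. By transfer, a.s. it has approximate derivative $0$ a.e.

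Consequently $Y(t)=t^{-H}X(t)$ has approximate derivative $-Ht^{-H-1}X(t)$ a.e. on $[1,2]$. This is nonzero a.e., by Lemma 5.

By Whitney's theorem [F, 3.1.16], a function that is approximately differentiable a.e. agrees with a $C^1$ function outside a set of arbitrarily small measure. The two derivatives agree a.e. where the functions agree. On the set where its derivative is nonzero, a $C^1$ function pulls null sets back to null sets. Hence $Y^{-1}(A)\cap[1,2]$ is null whenever $A$ is null, and
$$
\mathbb P(X(1)\in A)=\mathbb E\,|\{t\in[1,2]:Y(t)\in A\}|=0 .\qquad∎
$$

## 4. A criterion for absolute continuity

Put
$$
r_n=2^{-3n},\qquad\delta_n=2^{-4n}\qquad(n\ge1).
$$
Let $\mathcal D_n$ be the partition of $\mathbb R^2$ into dyadic squares of side $r_n$. When $n$ is understood we write $r$ and $\delta$. Constants implied by $\lesssim$ and $O(\cdot)$ never depend on $n$ or on the squares.

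The *additive energy* of a finite measure $\sigma$ on $\mathbb R^2$ is
$$
\mathcal E_\delta(\sigma)=\sigma^{\otimes4}\{(z_1,z_2,z_3,z_4):|z_1-z_2-z_3+z_4|\le\delta\}.
$$
Call a finite, compactly supported measure $\sigma$ *admissible* if it satisfies both of the following.

* **(A1)** $\sigma(B(z,\rho))\le C\rho$ for all $z$ and $\rho$, and $\sigma$ gives zero mass to every line.
* **(A2)** For some $\kappa\in(0,1]$,
$$
\Big(\sum_{Q\in\mathcal D_n}\mathcal E_{\delta_n}(\sigma|_Q)^{1/4}\Big)^4\lesssim2^{-(1+\kappa)n}.
$$

Restrictions of admissible measures are admissible.

**Proposition 6.** *Let $\sigma_1,\sigma_2$ be admissible measures carried by $[0,1]\times\mathbb R$ and $[2,3]\times\mathbb R$ respectively. Then $\Phi_*(\sigma_1\times\sigma_2)$ is absolutely continuous.*

We use the following published result.

**Thin tubes theorem** ([OSW, Corollary 2.18]). *Let $\sigma_1,\sigma_2$ be probability measures on $\mathbb R^2$ with disjoint compact supports, both satisfying (A1). For all $\alpha\in(0,1)$ and $\varepsilon>0$ there are $K<\infty$ and a Borel set $G$ with $(\sigma_1\times\sigma_2)(G)>1-\varepsilon$ and the following property. For every $p$, every $\rho>0$, and every $\rho$-neighbourhood $W$ of a line through $p$,*
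$$
\sigma_2\{q\in W:(p,q)\in G\}\le K\rho^\alpha.
$$
*The same bound holds with the two coordinates interchanged.*

The hypothesis in [OSW] is that all tubes of some fixed width have sufficiently small mass. By compactness, this holds when lines have zero mass. Our $G$ is the intersection of the sets obtained there for the two orders of the measures.

*Proof of Proposition 6.* Normalize $\sigma_1,\sigma_2$ to be probability measures, take a common $\kappa$, and put $\pi=\sigma_1\times\sigma_2$. We consider only squares of positive mass. For such a square $Q$, let $\sigma_Q$ be the normalized restriction of the relevant $\sigma_i$.

For $p=(s,x)$ and $q=(t,y)$ let $\theta(p,q)=(y-x)/(t-s)$. All our squares lie in two fixed compact rectangles that are separated in the first coordinate. On their product, $\Phi$ and $\theta$ are smooth, and $|\theta|\le\Theta$ for some $\Theta$.

**Step 1: directional energies.** Let $\omega(x)=x^2/(1+x^2)^3$. For $Q\in\mathcal D_n$ define
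$$
J_Q(\theta)=r\int_{\mathbb R}\omega(\delta\lambda)\,|\widehat{\sigma_Q}(-H\theta\lambda,\lambda)|^4\,d\lambda,
$$
where $\widehat\sigma(\xi)=\int e^{-i\xi\cdot z}\,d\sigma(z)$. The function $|\widehat{\sigma_Q}|^4$ is $O(r)$-Lipschitz. Therefore
$$
|J_Q(\theta)-J_Q(\theta')|\lesssim(r/\delta)^2|\theta-\theta'|=2^{2n}|\theta-\theta'|. \tag{3}
$$

The substitution $\xi=(-H\theta\lambda,\lambda)$ has Jacobian $H|\lambda|$. It gives
$$
\int_{|\theta|\le\Theta+1}J_Q(\theta)\,d\theta\lesssim r\delta\int_{\mathbb R^2}(1+\delta|\xi|)^{-5}|\widehat{\sigma_Q}(\xi)|^4\,d\xi .
$$
Let $\chi$ be the indicator of $B(0,\delta/2)$, so that $|\widehat\chi|\gtrsim\delta^2$ on $B(0,1/\delta)$. Apply Plancherel's theorem to the convolution of $\chi$ with a modulation of $\sigma_Q*\sigma_Q$. For every $\xi_0$ this gives
$$
\int_{B(\xi_0,1/\delta)}|\widehat{\sigma_Q}|^4\lesssim\delta^{-4}\|\sigma_Q*\sigma_Q*\chi\|_2^2\le\delta^{-2}\mathcal E_\delta(\sigma_Q).
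$$
Summing over a grid of such balls, we obtain
$$
\int_{|\theta|\le\Theta+1}J_Q(\theta)\,d\theta\lesssim2^n\mathcal E_\delta(\sigma_Q). \tag{4}
$$

**Step 2: bad pairs are rare.** Put $\eta=2^{-\kappa n/4}$. Let $Q,Q'\in\mathcal D_n$ be squares for $\sigma_1,\sigma_2$, with centres $p_0,q_0$, and put $\theta_0=\theta(p_0,q_0)$. Call the pair *bad* if
$$
\max\{J_Q(\theta_0),J_{Q'}(\theta_0)\}>\eta,
$$
and *good* otherwise. Let $B_n$ be the union of $Q\times Q'$ over the bad pairs. We claim that
$$
\pi(\limsup B_n)=0. \tag{5}
$$

Call $Q$ *regular* if $\mathcal E_\delta(\sigma_Q)\le2^{-(1+\kappa/2)n}$. An irregular square satisfies
$$
\sigma_i(Q)\le\big(2^{(1+\kappa/2)n}\mathcal E_\delta(\sigma_i|_Q)\big)^{1/4}.
$$
By (A2), the irregular squares have total mass $O(2^{-\kappa n/8})$.

Let $Q$ be regular. By (4), the set $\{|\theta|\le\Theta+1:J_Q(\theta)>\eta/4\}$ has measure $O(\eta)$. By (3), $J_Q$ varies by $O(2^{-n})=o(\eta)$ on intervals of length $O(r)$. Hence, for large $n$, the set
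$$
\Gamma_Q=\{|\theta|\le\Theta:J_Q(\theta)>\eta/2\}
$$
is covered by $O(\eta/r)$ intervals of length $r$. For the same reason, if $(Q,Q')$ is bad and $(p,q)\in Q\times Q'$, then $\theta(p,q)\in\Gamma_Q\cup\Gamma_{Q'}$.

Fix $p$ in a regular square $Q$. The points $q\in\operatorname{supp}\sigma_2$ with $\theta(p,q)\in\Gamma_Q$ lie in the $O(r)$-neighbourhoods of $O(\eta/r)$ lines through $p$. The symmetric statement holds for fixed $q$. Take $G$ from the thin tubes theorem with $\alpha=1-\kappa/24$. Then
$$
\pi(B_n\cap G)\lesssim2^{-\kappa n/8}+K\eta r^{\alpha-1}=(1+K)2^{-\kappa n/8}.
$$
By Borel–Cantelli, $\pi(\limsup B_n)\le\varepsilon$. Letting $\varepsilon\to0$ proves (5).

**Step 3: good pairs contribute little at frequency $1/\delta$.** Fix a smooth, compactly supported probability density $\psi$ on $\mathbb R$. Put $\psi_n(x)=\delta_n^{-1}\psi(x/\delta_n)$ and $k_n=\psi_{n+1}-\psi_n$. Then $k_n$ is supported in an interval of length $O(\delta)$, and
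$$
\|k_n'\|_1\lesssim\delta^{-1},\qquad|\widehat{k_n}(\lambda)|^2\lesssim\omega(\delta\lambda).
$$

Let $(Q,Q')$ be good. On $Q\times Q'$ we have $\Phi=\Phi_0+O(r^2)$, where
$$
\Phi_0(p,q)=\text{const}+a\,v\cdot(q-p),\qquad v=(-H\theta_0,1).
$$
Here $a$ is the value of $(t-s)^{-H}$ at the centres, so it is bounded above and below. Replacing $\Phi$ by $\Phi_0$ changes $k_n*\Phi_*(\sigma_Q\times\sigma_{Q'})$ by $O(r^2/\delta)=O(2^{-2n})$ in $L^1$.

The new function is supported in an interval of length $O(r)$. By Cauchy–Schwarz and Plancherel, the square of its $L^1$ norm is
$$
\lesssim r\int\omega(\delta\lambda)|\widehat{\sigma_Q}(a\lambda v)|^2|\widehat{\sigma_{Q'}}(a\lambda v)|^2d\lambda
\lesssim\big(J_Q(\theta_0)J_{Q'}(\theta_0)\big)^{1/2}\le\eta .
$$
Thus every good pair satisfies
$$
\|k_n*\Phi_*(\sigma_Q\times\sigma_{Q'})\|_1\lesssim2^{-\kappa n/8}. \tag{6}
$$

**Step 4: summation.** Fix $n_0$. For $n\ge n_0$ let $G_n$ be the complement of $B_{n_0}\cup\dots\cup B_n$, and put $\nu_n=\Phi_*(\pi|_{G_n})$. Up to a null set, $G_n$ is a union of products $Q\times Q'$ of good pairs of level $n$. Since
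$$
\psi_{n+1}*\nu_{n+1}-\psi_n*\nu_n=\psi_{n+1}*(\nu_{n+1}-\nu_n)+k_n*\nu_n,
$$
estimate (6) gives
$$
\|\psi_{n+1}*\nu_{n+1}-\psi_n*\nu_n\|_1\le\pi(G_n\setminus G_{n+1})+O(2^{-\kappa n/8}).
$$
The right side is summable, so $\psi_n*\nu_n$ converges in $L^1$. It also converges weakly to $\Phi_*(\pi|_{\bigcap G_n})$, which is therefore absolutely continuous. By (5), $\pi(\bigcap G_n)\to1$ as $n_0\to\infty$. ∎

The next two sections prove the following.

**Proposition 7.** *If $0<H\le1$, then a.s. $\mu$ is carried by a countable union of bounded Borel sets $E$ for which $\mu|_E$ is admissible.*

*Proof of Theorem 1 for $H\le1$.* Let $A$ be null. By Propositions 6 and 7, a.s.
$$
\int_0^1\!\!\int_2^3 1_A\Big(\frac{X(t)-X(s)}{(t-s)^H}\Big)\,dt\,ds=0 .
$$
The expectation of this integral is $\mathbb P(X(1)\in A)$. ∎

Condition (A1) holds for all restrictions of $\mu$, by Lemma 5 and the bound $\mu(B(z,\rho))\le2\rho$. So only (A2) needs proof. We will use a counting fact, which follows from bounded overlap of balls:

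**(C)** If $E$ is bounded and $\mu(B(z,r_n))\ge r_n^\beta$ for all $z\in E$, then $E$ meets $O(r_n^{-\beta})$ squares of $\mathcal D_n$.

## 5. Proof of Proposition 7 for $H<1$

We show that $\mu$ has a local dimension at almost every point, and that this dimension exceeds $1$. Let $\mathcal I$ be the $\sigma$-field of $T$-invariant events, and put
$$
g_\rho(f)=\log_2\frac{m_f(1,\rho)}{m_f(1/2,\rho)}\ge0 .
$$

**Lemma 8.** *The variable $\sup_\rho g_\rho(X)$ is integrable. The limit $g(X)=\lim_{\rho\to0}g_\rho(X)$ exists a.s. Moreover $h:=\mathbb E[g(X)\mid\mathcal I]<1$ a.s.*

*Proof.* For an interval $I$, let $\nu_I$ be the image under the path $X$ of Lebesgue measure on $I$. Write $\nu_I(y,\rho)=\nu_I([y-\rho,y+\rho])$. Put $J=[-1,2]$.

*Integrability.* For $t\in I=[0,1/2]$,
$$
2^{g_\rho(X_t)}\le\nu_J(X(t),\rho)/\nu_I(X(t),\rho).
$$
The weak-type inequality for the centred maximal function with respect to $\nu_I$ [M, Theorem 2.19] gives
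$$
|\{t\in I:\sup_\rho g_\rho(X_t)>x\}|\le C2^{-x},
$$
with $C$ absolute. Taking expectations yields $\mathbb P(\sup_\rho g_\rho(X)>x)\le2C2^{-x}$.

*Convergence.* Fix the path. Disintegrate Lebesgue measure on $J$ as $\int\zeta_y\,\nu_J(dy)$, where $\zeta_y$ is a probability measure carried by the level set $\{X=y\}$. By differentiation of measures [M, Theorem 2.12], for $\nu_J$-a.e. $y$,
$$
\nu_I(y,\rho)/\nu_J(y,\rho)\to\zeta_y(I)\qquad(\rho\to0) \tag{7}
$$
for all intervals $I\subset J$ with rational endpoints. By monotonicity, (7) extends to all intervals whose endpoints are not atoms of $\zeta_y$.

Almost every $t\in[0,1]$ belongs to the support of $\zeta_{X(t)}$. Hence, for a.e. such $t$, the ratio $m_{X_t}(\ell,\rho)/m_{X_t}(\ell/2,\rho)$ has a finite limit for all but countably many $\ell\in(0,1)$. By the sssi property, the probability that this limit exists is the same for all $t$ and all $\ell>0$. By Fubini's theorem it equals $1$.

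*The bound on $h$.* Consider the multiplicative cocycle
$$
Z_k(f)=2^{-k}\lim_{\rho\to0}\frac{m_f(1,\rho)}{m_f(2^{-k},\rho)},\qquad
\log_2Z_k(f)=\sum_{j=0}^{k-1}\big(g(T^jf)-1\big).
$$
Let $I_k(t)$ be the dyadic interval of length $2^{-k}$ containing $t$. By (7), for a.e. $t\in[0,1)$,
$$
Z_k(X_t)\le\frac{|I_k(t)|}{\zeta_{X(t)}(I_k(t))}.
$$
By the disintegration, the integral of the right side over $[0,1)$ is at most $\nu_J(\mathbb R)=3$.

Level sets are null by Lemma 5, so the measures $\zeta_y$ are singular. Thus $|I_k(t)|/\zeta_y(I_k(t))\to0$ for $\zeta_y$-a.e. $t$. We conclude that
$$
\mathbb EZ_k(X)\le3,\qquad Z_k(X)\to0\ \text{ a.s.}
$$
If $B=\{h\ge1\}$ had positive probability, these facts and Fatou's lemma would give $\mathbb E[\log_2Z_k(X);B]\to-\infty$. But $B$ is invariant, so this expectation equals $k\,\mathbb E[h-1;B]\ge0$. ∎

**Lemma 9.** *Almost surely,*
$$
\lim_{\rho\to0}\frac{\log m_X(\rho,\rho)}{\log\rho}=1+(1-h)\Big(\frac1H-1\Big)>1 .
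$$

*Proof.* For $0\le n\le N$, telescoping gives
$$
\log_2\frac{m_X(2^{-n},2^{-NH})}{m_X(2^{-N},2^{-NH})}=\sum_{k=n}^{N-1}g_{2^{-(N-k)H}}(T^kX).
$$
We replace each summand by $g(T^kX)$, using Maker's classical argument. Put $e_j=\sup_{\rho\le2^{-jH}}|g_\rho-g|$. For each fixed $j$, the total error is at most
$$
\sum_{0\le k<N}e_j(T^kX)+\sum_{N-j\le k<N}e_0(T^kX)=N\,\mathbb E[e_j(X)\mid\mathcal I]+o(N).
$$
By Lemma 8, $\mathbb E[e_j(X)\mid\mathcal I]\to0$ a.s. as $j\to\infty$. So the error is $o(N)$.

Birkhoff's theorem and (2) now give, uniformly in $0\le n\le N$,
$$
\log_2m_X(2^{-n},2^{-NH})=-N+h(N-n)+o(N).
$$
Take $N=\lfloor n/H\rfloor$ and $N=\lceil n/H\rceil$, and use the monotonicity of $m_X$. ∎

Now take rationals $d>1$ and $0<\varepsilon<(d-1)/25$, and an integer $N$. Let $E$ be the set of $z\in B(0,N)$ such that
$$
\rho^{d+\varepsilon}\le\mu(B(z,\rho))\le\rho^{d-\varepsilon}\qquad\text{for all }0<\rho<1/N .
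$$
By Lemma 9 and transfer, these countably many sets a.s. carry $\mu$.

Every ball of radius $\rho\le 1$ has $\mu|_E$-mass $O(\rho^{d-\varepsilon})$. Fixing three of the four points in the definition of energy gives
$$
\mathcal E_\delta(\mu|_{E\cap Q})\lesssim r^{3(d-\varepsilon)}\delta^{d-\varepsilon}.
$$
By (C), the left side of (A2) is therefore
$$
\lesssim r^{-4(d+\varepsilon)}r^{3(d-\varepsilon)}\delta^{d-\varepsilon}=2^{-(d-25\varepsilon)n}.
$$
Since $d-25\varepsilon>1$, this proves (A2). ∎

## 6. Proof of Proposition 7 for $H=1$

Here (2) shows that $\mu$ has local dimension exactly $1$. The gain in (A2) will come instead from the absence of parallelograms in Lemma 5.

For positive integers $K,M$, call a path $f$ *nice* if

* **(N1)** $|\{|u|\le3:|f(u)|>K\}|\le1/8$, and
* **(N2)** $|\{(u,a,b)\in[-1,1]^3:|\Delta_{a,b}f(u)|\le20K2^{-M}\}|<96^{-4}$.

By Lemma 5, we can make $\mathbb P(X\text{ is not nice})$ arbitrarily small by choosing first $K$ and then $M$ large. By Birkhoff's theorem for $T^M$, the limiting frequency of those $j$ for which $T^{jM}X$ is not nice exists a.s., and its mean is this probability. Markov's inequality now shows that a.s. there exist $K,M$ for which the frequency is below $1/20$.

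Put $\Lambda_n=\{k\in M\mathbb Z:3n\le k\le4n-M\}$, so that $\#\Lambda_n=n/M+O(1)$. Let $S=S(K,M,N)$ be the set of $t$ such that $(t,X(t))\in B(0,N)$ and, for every $n\ge N$:

* **(S1)** both $T^kX_t$ and $T^{k+M}X_t$ are nice for at least $7/8$ of the $k\in\Lambda_n$;
* **(S2)** $m_{X_t}(r_n,r_n)\ge r_n^{1+1/(24M)}$.

By the previous paragraph, (2) and transfer, these countably many sets a.s. cover almost all of $\mathbb R$. Fix a path and one such set $S$.

**Lemma 10.** *Let $n\ge N$, let $I$ be a dyadic interval of length $r_n$, and let $|w|\le\delta_n$. For $(t_1,t_2,t_3)\in I^3$ put*
$$
t_4=t_2+t_3-t_1+w,\qquad F=X(t_1)-X(t_2)-X(t_3)+X(t_4).
$$
*The proportion of $I^3$ on which $t_1,\dots,t_4\in S$ and $|F|\le\delta_n$ is at most $2^{-\#\Lambda_n}$.*

*Proof.* Call a dyadic cube of side $2^{-k}$ in $I^3$ *flat* if $|F|\le5K2^{-k}$ on at least half of it. Call it *sparse* if at most $1/16$ of its dyadic subcubes of side $2^{-k-M}$ are flat. Let $C_k$ be the cube of side $2^{-k}$ containing $(t_1,t_2,t_3)$.

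*Claim 1. If all four paths $T^kX_{t_i}$ are nice and $|F(t_1,t_2,t_3)|\le2^{-k}$, then $C_k$ is flat.*

Choose $(s_1,s_2,s_3)$ uniformly in $C_k$, and put $s_4=s_2+s_3-s_1+w$. Each $s_i$ lies within $3\cdot2^{-k}$ of $t_i$ and has density at most $2^k$. By (N1), the inequality $|X(s_i)-X(t_i)|\le K2^{-k}$ fails with probability at most $1/8$. So with probability at least $1/2$ we have $|F(s_1,s_2,s_3)|\le(4K+1)2^{-k}$. This proves Claim 1.

*Claim 2. If $T^kX_{t_1}$ is nice, then $C_k$ is sparse.*

Suppose it is not. Rescale time and space by $2^k$, keeping the notation, so that $C_k=I_1\times I_2\times I_3$ is a unit cube. Then $|F|\le5K2^{-M}$ on a subset of $C_k$ of measure at least $1/32$.

Use the volume-preserving coordinates $(s_2,s_3,s_4)$. The coordinate $s_4$ ranges over an interval of length $3$. So for some fixed $s_4$, the section $\Sigma\subset I_2\times I_3$ of this subset has area at least $1/96$. By two applications of Cauchy–Schwarz, the quadruples $(s_2,s_2',s_3,s_3')$ with $\{s_2,s_2'\}\times\{s_3,s_3'\}\subset\Sigma$ have measure at least $96^{-4}$.

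For such a quadruple put
$$
s_1=s_2+s_3-s_4+w\in I_1,\qquad a=s_2'-s_2,\qquad b=s_3'-s_3.
$$
The alternating sum of $F$ over the four corners is $\Delta_{a,b}X(s_1)$. Hence $|\Delta_{a,b}X(s_1)|\le20K2^{-M}$.

The change of variables to $(s_2,s_1,a,b)$ preserves volume, and $s_2$ ranges over a unit interval. Since $|s_1-t_1|,|a|,|b|\le1$, this contradicts (N2). Claim 2 follows.

Let $A_k\subset I^3$ be the set on which $C_k$ is sparse and $C_{k+M}$ is flat. By (S1) and the two claims, every point counted in the lemma lies in $A_k$ for at least half of the $k\in\Lambda_n$.

Under the uniform law on $I^3$, the event $A_k$ is determined by $C_{k+M}$, and its conditional probability given $C_k$ is at most $1/16$. So any $j$ of the events $A_k$, $k\in\Lambda_n$, occur together with probability at most $16^{-j}$. A union bound over subsets of $\Lambda_n$ gives the bound
$$
2^{\#\Lambda_n}16^{-\#\Lambda_n/2}=2^{-\#\Lambda_n}.\qquad∎
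$$

Let $E$ be the graph of $X$ over $S$. Integrating Lemma 10 over $w=t_1-t_2-t_3+t_4\in[-\delta,\delta]$ gives
$$
\mathcal E_\delta(\mu|_{E\cap Q})\lesssim\delta r^32^{-n/M}\qquad(Q\in\mathcal D_n).
$$
By (S2) and (C), the left side of (A2) is
$$
\lesssim r^{-4-1/(6M)}\,\delta r^3\,2^{-n/M}=2^{-(1+1/(2M))n}.
$$
This proves Proposition 7 and completes the proof of Theorem 1. ∎

## 7. Proof of Corollary 2

For $t\ge0$ put $W_c(t)=S_{\lfloor ct\rfloor}/a(c)$. By stationarity and regular variation, as $c\to\infty$,
$$
W_c(t)-W_c(s)\Rightarrow(t-s)^HY\qquad(0\le s<t). \tag{8}
$$
Let $V_N$ be uniform on $[N,2N]$ and independent of the sequence. Put $X^{(N)}=W_{\exp V_N}$. Then (8) also holds for $X^{(N)}$ as $N\to\infty$.

By tightness, along a subsequence the finite-dimensional laws of $X^{(N)}$ converge at rational times. By (8), the limit extends to a process $X$ on $[0,\infty)$ that is continuous in probability, and the convergence extends to all times. Also $X(1)\overset d=Y$.

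For fixed $s$, the process $W_c(s+\cdot)-W_c(s)$ has the law of
$$
\big(S_{\lfloor c(s+t)\rfloor-\lfloor cs\rfloor}/a(c)\big)_{t\ge0}.
$$
At each $t$ this differs from $W_c(t)$ by at most one summand divided by $a(c)$, which tends to $0$ in probability. Hence $X$ has stationary increments.

For $b>0$ we have $W_c(bt)=\frac{a(bc)}{a(c)}W_{bc}(t)$, and the ratio tends to $b^H$. The laws of $V_N$ and $V_N+\log b$ differ by $O(1/N)$ in total variation. Hence $X$ is $H$-self-similar, and Theorem 1 applies. ∎

## 8. Cyclic flows: proof of Theorem 3

Let $G$ be a Borel function such that $G(s+u)-G(s)$ has period $b$ in $s$. Fix $\lambda>1$. Take independent variables $V$, uniform on $[-\frac12,\frac12)$, and $U_n$ for $n\in\mathbb Z$, uniform on $[0,b)$. For $t\geq 0$ put
$$
c_n=\lambda^{n+V},\qquad X(t)=\sum_{n\in\mathbb Z}c_n^{-H}\big(G(U_n+c_nt)-G(U_n)\big). \tag{9}
$$

Suppose that the series converges a.s. for each $t$. Given $V$, a time shift only translates the $U_n$ modulo $b$, so $X$ has stationary increments. Passing to $c^{-H}X(c\,\cdot)$ rotates $V$ by $\log_\lambda c$ modulo $1$ and relabels the $U_n$. So $X$ is $H$-sssi.

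The rotation of $V$ is the cyclic flow of [PT]. Related randomized lattice constructions occur in [OV2].

Write $R(s,u)=(G(s+u)-G(s))/u^H$. Then $X(t)=t^H\sum_nR(U_n,c_nt)$ for $t>0$.

### Part (a)

Take $G=\sin$, $b=2\pi$ and $\lambda=2$. This is a Weierstrass–Mandelbrot series with random phases and a random scale. Since $|R(s,u)|\le\min(u^{1-H},2u^{-H})$, the series converges and $|X(1)|$ is bounded by a constant. Given $V$, its terms are independent and not all degenerate. Hence $X(1)$ is not a.s. zero. ∎

### Part (b)

Let $b\ge8$ be an integer. Put $\beta=1$ if $H<1$ and $\beta=0$ if $H>1$. Define
$$
\tau(s)=s-2\sin2\pi s,\qquad N(s)=\lfloor\tau(s)/b\rfloor,\qquad G(s)=\beta s/b-N(s).
$$
With $e(s,u)=N(s)-N(s+u)$, we have $R(s,u)=(e(s,u)+\beta u/b)u^{-H}$.

**A gap at one scale.** For $u>0$,
$$
\tau(s+u)-\tau(s)\ge u-\min(4,\,4\pi|u-1|).
$$
So $e\le1$ always, and $e=1$ forces $u<4$ and $|u-1|>1/20$. There are three cases.

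* If $e=1$, then either $R\ge0.95^{-H}$ or $R\le(1+4/b)1.05^{-H}$.
* If $e\le0$ and $\beta=0$, then $R\le0$.
* If $e\le0$ and $\beta=1$, then $G$ has oscillation at most $2$, so $R\le\min(u/b,2)u^{-H}\le2b^{-H}$.

Fix $b$ large. There is then $\gamma\in(0,\frac14)$ with $|R-1|>2\gamma$ everywhere.

We have $\tau(-\frac14)=\frac74$, $\tau(\frac14)=-\frac74$ and $\tau(\frac54)=-\frac34$. So $e=1$ near both $(-\frac14,\frac12)$ and $(-\frac14,\frac32)$. After decreasing $\gamma$,
$$
R>1+2\gamma\ \text{ near }(-\tfrac14,\tfrac12),\qquad 2\gamma<R<1-2\gamma\ \text{ near }(-\tfrac14,\tfrac32). \tag{10}
$$

**The other scales do not fill the gap.** Put $\eta=\min(H,|1-H|)$. Since $|e+u/b|\le2$, we have $|R|\le3u^{-\eta}$ for $u\ge1$. For $u\le1$,
$$
|e|\le1,\qquad|R-eu^{-H}|\le u^\eta,\qquad\mathbb P(e(U_0,u)\ne0)\le Cu.
$$
The last bound holds because $N$ has finitely many jumps in each period. These estimates and Borel–Cantelli show that (9) converges.

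Write $e_n=e(U_n,c_n)$. Almost surely only finitely many $e_n$ with $n<0$ are nonzero. For $\lambda$ large,
$$
\Big|X(1)-R(U_0,c_0)-\sum_{n<0}e_nc_n^{-H}\Big|\le4\sum_{k\ge1}\lambda^{-(k-1/2)\eta}<\gamma. \tag{11}
$$
If all $e_n$ with $n<0$ vanish, then $|X(1)-1|>\gamma$. Otherwise, let $n<0$ be the least index with $e_n\ne0$. Since $|R(U_0,c_0)|\le c_0^{-H}+3$, for $\lambda$ large we get
$$
|X(1)|\ge c_n^{-H}\Big(1-\sum_{k\ge1}\lambda^{-kH}\Big)-4\ge\tfrac12\lambda^{H/2}-4>2 .
$$
So $1$ is not in the support of $X(1)$.

**Both sides of the gap have mass.** Take $\lambda$ large. Given $(V,U_0)$, all $e_n$ with $n<0$ vanish with probability at least $1-C\sum_{n<0}c_n\ge\frac12$. The pair $(U_0\bmod b,\,c_0)$ falls in each neighbourhood in (10) with positive probability. By (11), both $(0,1)$ and $(1,\infty)$ have positive probability for $X(1)$. ∎

**Remark.** Theorem 1 needs invariance under the whole dilation flow. In (9), freeze $V=0$, take $\lambda=2$ and $b=1$, and let $G$ be the indicator of $[0,\frac12)+\mathbb Z$. The process has stationary increments and scales correctly under powers of $2$. But at $t=1$ the terms with $n\ge0$ vanish, and only finitely many others are nonzero. So $X(1)$ has a nontrivial, purely atomic law.
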